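\documentclass{article}
\usepackage[a4paper, total={6in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumitem,sectsty}
\usepackage[colorlinks=true]{hyperref}
\sectionfont{\centering}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}

\title{\large NON-VANISHING OF CENTRAL VALUES AND DERIVATIVES FOR WEIGHT TWO NEWFORMS OF A GIVEN INERTIAL TYPE}
\author{Claude}
\date{Autonomous unpublished manuscript}

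\begin{document}
\maketitle

\begin{abstract}
\noindent Consider the weight two newforms with one prescribed inertial type, of odd powerful conductor $N$. Such a family can have as few as $N^{1/2+o(1)}$ members. We prove, uniformly in the type, that at least $1/5-o(1)$ of its even forms have a non-zero central value and that at least $61/125-o(1)$ of its odd forms have a simple central zero. The main input is a bound for the twisted second moment, obtained from a relative trace formula in which the weight two matrix coefficient is replaced by a positive integrable kernel.
\end{abstract}
\tableofcontents

\section{Introduction}
\subsection{Motivation}

In a natural family of self-dual $L$-functions, almost every member is expected to vanish at the centre to the least order that its root number allows. In weight two this is a statement about Mordell--Weil ranks, and it is one of the main reasons for wanting a Petersson formula in that weight. For the full set of newforms of prime level, work of Duke \cite{Duke} and Kowalski--Michel \cite{KM} led to the proportion $1/2$ among even forms, due to Iwaniec and Sarnak \cite{IS}, and $7/8$ among odd forms, due to Kowalski, Michel and VanderKam \cite{KMV}. See \cite{BF1} for prime power level, and \cite{LF}, \cite{Law} for existence results in levels divisible by $p^2$. In all these works the family is about as large as the conductor. \bigbreak

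The trace formulas of Hu, Petrow and Young \cite{HPY1} reach much smaller families, in which the local representations are prescribed. Di Scipio extended them to weight two \cite{DS1} and to single supercuspidal representations \cite{DS2}. They have been used for upper bounds, namely large sieve inequalities and cubic moments \cite{HPY1}, \cite{HPY2}, and in \cite{DS2} to find a form with a non-zero Fourier coefficient. We prove that a positive proportion of each such family of odd powerful conductor has the minimal order of vanishing. We know of no earlier result of this kind that is uniform in the local components. When $N$ is a square the family has size about $\sqrt N$, so a Lindel\"of bound for the second moment only recovers convexity, and a mollifier takes us past that point. \bigbreak

We compute the second moment by integrating an automorphic kernel over two copies of the split torus. This idea goes back to Bykovskii \cite{Byk} and Ramakrishnan--Rogawski \cite{RR}, and it was combined with a mollifier in \cite{WYZ}. The closest analogue of our main theorem is the proportion $1/5$ found by Balkanova and Frolenkov \cite{BF2} for a single large weight.

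Two points need attention. First, the weight two matrix coefficient is not integrable. In \cite{DS1} it is truncated, and the resulting non-holomorphic spectrum is estimated. We use Hecke's convergence factor instead. It gives every other representation a \emph{positive} weight, so these can be discarded. Second, we need square-root decay of the non-archimedean newform matrix coefficient, uniformly in the prime and in the depth. Bounds of this kind in the depth aspect are due to Hu and Saha \cite{HS}, and at depth zero one meets the sums studied by Katz \cite{Katz}. We give one short argument for all types. It needs no formula for the generalised Kloosterman sums.

\subsection{Statement of main results}

Let $G=\mathrm{PGL}_2$. A \emph{local inertial type} $\fs_p$ is the set of generic irreducible representations of $G(\Q_p)$ whose Langlands parameters have a given non-trivial restriction to inertia, the monodromy operator being ignored. Its members share a conductor exponent $c_p\geq2$. An \emph{inertial type} $\fs$ is a choice of $\fs_p$ for each $p$ in a finite non-empty set of odd primes. We write
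\[
N=\prod_p p^{c_p}=Dq^2\quad(D\text{ squarefree}),\qquad Q=\sqrt N .
\]
Note that $D\mid q$. For $j\in\{0,1\}$, let $\cF=\cF_2(\fs,j)$ be the set of cuspidal representations $\pi$ of $G(\mathbb A)$ of weight two and root number $(-1)^j$, with $\pi_p\in\fs_p$ for $p\mid N$ and $\pi_p$ unramified for $p\nmid N$. If $N$ is a square then $\fs$ determines the root number, and we always take the corresponding $j$. We shall see that $|\cF|=(Dq)^{1+o(1)}$.

\begin{theorem}[Non-vanishing]\label{thm:main}
For every $\eps>0$ there is an $N_0$ such that, for every inertial type of conductor $N\geq N_0$,
\begin{equation}\label{eq:main}
\#\Big\{\pi\in\cF:\ \operatorname*{ord}_{s=1/2}L(s,\pi)=j\Big\}\geq\Big(1-\frac1{(1+\Delta)^{2j+1}}-\eps\Big)|\cF|,
\end{equation}
where $\Delta=\dfrac{\log Dq}{2\log N}\geq\dfrac14$. In particular the proportion is at least $\frac15-\eps$ for $j=0$ and at least $\frac{61}{125}-\eps$ for $j=1$.
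\end{theorem}

The forms are counted without harmonic weights. If $N$ is the cube of a squarefree number, the two proportions become $1/4$ and $37/64$. The analytic input is the following inequality.

\begin{theorem}[Twisted second moment]\label{thm:second}
Fix $0<\eta<1$. Let $(x_m)$ be a finitely supported real sequence on the positive integers coprime to $N$. Then
\begin{align*}
\sum_{\pi\in\cF}\omega_\pi\,\Lambda_\pi^{(j)}(0)^2\Big(\sum_m x_m\lambda_\pi(m)\Big)^2
&\leq 2\sum_\ell X_\ell\,\partial_\alpha^j\partial_\beta^j\big(\cM_\ell(\alpha,\beta)+\cM_\ell(-\alpha,-\beta)\big)\Big|_{\alpha=\beta=0}\\
&\qquad+O_{\eta,\eps}\Big(\frac{N^\eps}{\sqrt{Dq}}\sum_\ell|X_\ell|\,\ell^{1/2+\eta}\Big).
\end{align*}
Here
\begin{itemize}[itemsep=-0.1em]
\item $\Lambda_\pi(s)=(Q/2\pi)^s\,\Gamma(1+s)L(\frac12+s,\pi)$, and $\omega_\pi$ is the harmonic weight \eqref{def:weight},
\item $X_\ell$ is the sum of $x_mx_{m'}$ over all $m,m'$ and $d\mid(m,m')$ with $mm'=\ell d^2$,
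\item with $\sigma_{\alpha,\beta}(\ell)=\sum_{ad=\ell}a^{-\alpha}d^{-\beta}$,
\[
\cM_\ell(\alpha,\beta)=G_\eta(\alpha,\beta)\,Q^{\alpha+\beta}\,\zeta^{(N)}(1+\alpha+\beta)\,\ell^{-1/2}\sigma_{\alpha,\beta}(\ell),
\]
\item $G_\eta$, given in \eqref{def:G}, depends only on $\eta$, is holomorphic near $(0,0)$, and satisfies $G_\eta(0,0)\to1$ as $\eta\to0$.
\end{itemize}
The function $\cM_\ell(\alpha,\beta)+\cM_\ell(-\alpha,-\beta)$ is holomorphic near $(0,0)$.
\end{theorem}

A type of conductor $p^2$ is described by a non-trivial character $\theta$ of a cyclic group of order $p-1$ or $p+1$ (see Section \ref{sec:local}). Galois conjugation then allows a longer mollifier than the size of the family would suggest.

\begin{theorem}[Level $p^2$]\label{thm:galois}
If $N=p^2$ and $\theta$ has order $n_\theta$, then \eqref{eq:main} also holds with $\Delta=\log n_\theta/(2\log p)$. Hence, for all but $o(p)$ of the types of conductor $p^2$, the proportion is at least $\frac13-\eps$ if $j=0$ and at least $\frac{19}{27}-\eps$ if $j=1$.
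\end{theorem}

\begin{remark}
These results fall short of the conjectured proportion $1$. We also do not treat ramification at $2$, primes dividing the conductor exactly once, or Maass forms.
\end{remark}

\subsection{Ranks of modular abelian varieties}

Let $J(\fs,j)$ be the product of the abelian varieties over $\Q$ attached to the Galois orbits of newforms that meet $\cF$. It is an isogeny factor of $J_0(N)$.

\begin{corollary}\label{cor:bsd}
Let $\eps>0$ and let $N$ be large in terms of $\eps$. Then $J(\fs,j)$ has a factor $A$ with finite Tate--Shafarevich group such that
\[
\operatorname{rank}A(\Q)=\operatorname*{ord}_{s=1}L(A,s)=j\dim A,\qquad
\frac{\dim A}{\dim J(\fs,j)}\geq\begin{cases}\frac15-\eps&\text{if }j=0,\\[2pt]\frac{61}{125}-\eps&\text{if }j=1.\end{cases}
\]
\end{corollary}

The proof is in Section \ref{sec:galois}.

\subsection{Notation and conventions}

\emph{1.4.1 Arithmetic functions:} We put $e(x)=e^{2\pi ix}$, and $\varphi$ is Euler's function. A superscript $(N)$ on an Euler product removes the primes dividing $N$. The newform of $\pi\in\cF$ is $f_\pi(z)=\sum\lambda_\pi(n)\sqrt n\,e(nz)$. Since $N$ is powerful, $\lambda_\pi(n)=0$ unless $(n,N)=1$. In estimates, the value of $\eps>0$ may change from line to line. \bigbreak

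\noindent\emph{1.4.2 Groups:} Let $\cO$ be the ring of real matrices
\[
[a,b,c,d]=\begin{pmatrix}a&b\sqrt D\\c\sqrt D&d\end{pmatrix},\qquad a,b,c,d\in\Z .
\]
Conjugation by $\operatorname{diag}(Q,1)$ sends $[a,b,c,d]$ to $\begin{psmallmatrix}a&b/q\\cDq&d\end{psmallmatrix}$, and we use it to identify $\cO\otimes\Q$ with $M_2(\Q)$. The conditions $q\mid b$, $q\mid c$ then define the usual order of level $N$, and $w=\begin{psmallmatrix}0&-1\\1&0\end{psmallmatrix}$ becomes the Fricke involution. Let $\Gamma\subset\mathrm{PSL}_2(\R)$ be generated by $w$ and the elements of $\cO$ of determinant $1$. For $(\ell,N)=1$, put $M_\ell=\Gamma\cdot\{\gamma\in\cO:\det\gamma=\ell\}$, taken modulo $\pm1$. \bigbreak

\noindent\emph{1.4.3 Forms and measures:} For $\gamma=(\gamma_{ik})$ of positive determinant,
\[
(F|\gamma)(z)=\det\gamma\cdot(\gamma_{21}z+\gamma_{22})^{-2}F(\gamma z).
\]
Petersson norms are taken over $\Gamma\backslash\mathbb H$ with respect to $dx\,dy$, volumes are hyperbolic, and $d^\times y=dy/y$.

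\section{Preliminary results}

\subsection{Local representation theory}\label{sec:local}

Let $p\mid N$ and $p^r\,\|\,q$, and put $\cO_p=\cO\otimes\Z_p$.

\begin{proposition}\label{prop:types}
There is an irreducible unitary representation $(\rho_p,V_p)$ of $(\cO/p^r\cO)^\times$, trivial on scalars, with the following properties.
\begin{enumerate}[itemsep=0em,label=(\arabic*)]
\item A generic irreducible representation $\sigma$ of $G(\Q_p)$ contains $\rho_p$ if and only if $\sigma\in\fs_p$, and then it does so exactly once.
\item The vectors of $V_p$ fixed by the diagonal matrices form a line $\mathbb Cv_p$, which is the newform line of $\sigma$.
\item $\sum_{b\bmod p}\rho_p([1,bp^{r-1},0,1])v_p=\sum_{c\bmod p}\rho_p([1,0,cp^{r-1},1])v_p=0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) is the theory of types; see \cite{Cas}, \cite[\S15]{BH} and \cite{Hen}. Explicitly, since $p$ is odd, there are two cases. If the members of $\fs_p$ are supercuspidal, or are principal series $\pi(\chi,\chi^{-1})$ with $\chi^2$ ramified, then $\rho_p$ is the whole space of vectors fixed by $1+p^r\cO_p$. Otherwise $c_p=2$, and that space is $\chi\otimes\mathrm{St}$ or $\chi\otimes(1\oplus\mathrm{St})$, where $\chi$ is the quadratic character. In this case $\rho_p=\chi\otimes\mathrm{St}$.

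A vector fixed by $1+p^r\cO_p$ and by the diagonal units is fixed by the local group $K_0(N)$. This gives (2), as $\chi\circ\det$ contains no such vector. The first sum in (3) vanishes because $U_p$ kills a newform of conductor exponent at least $2$. The second follows by applying the Atkin--Lehner involution.
\end{proof}

If $c_p=2$, then $\rho_p$ is a representation of $G(\mathbb F_p)$. It is attached to a non-trivial character $\theta$ of a group $\mathcal T$, which is either $\mathbb F_p^\times$ or the norm one subgroup of $\mathbb F_{p^2}^\times$. For $\chi\otimes\mathrm{St}$ we take $\mathcal T=\mathbb F_p^\times$ and $\theta=\chi$.

\subsection{Global representation theory}

Put $\rho=\bigotimes\rho_p$, $V=\bigotimes V_p$ and $v=\bigotimes v_p$, with $\|v_p\|=1$. After choosing members of the $\fs_p$, the Fricke involution acts on $V$ and multiplies $v$ by a sign. If $D=1$ it lies in $\cO^\times$, and this sign is minus the root number. If $D>1$ we are free to multiply its action by $-1$. In both cases we obtain an action $\rho(w)$, compatible with $\rho$, such that
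\begin{equation}\label{eq:sign}
\rho(w)v=-(-1)^jv .
\end{equation}
We write $\Phi(\gamma)=\langle\rho(\gamma)v,v\rangle$.

Decompose $v$ under $\rho([1,1,0,1])$. By Proposition \ref{prop:types}(3), only the eigenvalues $e(n/q)$ with $(n,q)=1$ occur, and the diagonal matrices permute them transitively. Thus $v=\varphi(q)^{-1/2}\sum^*_{n\bmod q}e_n$ with orthonormal eigenvectors $e_n$, and
\begin{equation}\label{eq:ramanujan}
\Phi([a,b,0,d])=\frac1{\varphi(q)}\sideset{}{^*}\sum_{n\bmod q}e\Big(\frac{nb}q\Big).
\end{equation}

Let $S_2(\rho)$ be the space of holomorphic cusp forms $\bF:\mathbb H\to V$ with $\bF|\gamma=\rho(\gamma)\bF$ for $\gamma\in\Gamma$. By strong approximation, Proposition \ref{prop:types}, \eqref{eq:sign} and the self-duality of representations of $G$, it has an orthogonal basis $(\bF_\pi)_{\pi\in\cF}$ with
\[
\langle\bF_\pi(z),v\rangle=f_\pi(z/Q).
\]
For $(\ell,N)=1$ the Hecke operators
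\[
T_\ell\bF=\ell^{-1/2}\sum_{\gamma\in\Gamma\backslash M_\ell}\rho(\gamma)^{-1}\bF|\gamma
\]
are self-adjoint on the ambient $L^2$ space. They satisfy $T_mT_{m'}=\sum_{d\mid(m,m')}T_{mm'/d^2}$ and $T_\ell\bF_\pi=\lambda_\pi(\ell)\bF_\pi$. Hecke's integral is
\begin{equation}\label{eq:hecke}
\int_0^\infty\langle\bF_\pi(iy),v\rangle\,y^s\,dy=\frac Q{2\pi}\Lambda_\pi(s),\qquad \Lambda_\pi(-s)=(-1)^j\Lambda_\pi(s).
\end{equation}

Let $\cL_\pi$ be the value at $s=1$ of $\sum_n\lambda_\pi(n^2)n^{-s}=L^{(N)}(s,\operatorname{Ad}\pi)/\zeta^{(N)}(2s)$. We define
\begin{equation}\label{def:weight}
\omega_\pi=\frac{\varphi(N)}{4\pi\|\bF_\pi\|^2}=\frac{4\pi}{\dim\rho\cdot\operatorname{vol}(\Gamma\backslash\mathbb H)}\cdot\frac1{\cL_\pi}.
\end{equation}
To see the second equality, note that by Schur orthogonality the mean of $y^2\|\bF_\pi(z)\|^2$ is $N\dim\rho$ times the mean of $y^2|f_\pi(z)|^2$. By Rankin--Selberg, the latter is $\varphi(N)\cL_\pi/(16\pi^2N)$. We have $\dim\rho=qN^{o(1)}$ and $\operatorname{vol}(\Gamma\backslash\mathbb H)=DN^{o(1)}$.

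\subsection{The Petersson formula}

For positive $m,n$ coprime to $N$, the weight two Petersson formula for $(\Gamma,\rho)$ reads
\begin{equation}\label{eq:petersson}
\sum_{\pi\in\cF}\omega_\pi\lambda_\pi(m)\lambda_\pi(n)=\delta_{m=n}-\frac{2\pi}{\sqrt D}\sum_{C>0}\frac{S_\rho(m,n;C)}C\,J_1\Big(\frac{4\pi\sqrt{mn}}{QC}\Big),
\end{equation}
where
\[
S_\rho(m,n;C)=\sum_{\substack{\gamma\in\Gamma_\infty\backslash\Gamma/\Gamma_\infty\\\gamma_{21}=C}}\langle\rho(\gamma)^{-1}e_m,e_n\rangle\,e\Big(\frac{m\gamma_{11}+n\gamma_{22}}{QC}\Big).
\]
As $\rho$ is trivial on a congruence subgroup, this is a linear combination of the classical weight two formulas at pairs of cusps \cite[Chapter 5]{Ran}. Its adelic form is in \cite{DS1}, and in \cite{DS2} with the root number separated. We need only the following consequence.

\begin{lemma}\label{lem:petersson}
The left side of \eqref{eq:petersson} equals $\delta_{m=n}+\frac{\sqrt{mn}}{Dq}\mathcal E(m,n)$, where for every interval $I$ of length $q$
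\[
\sum_{n\in I,\ (n,N)=1}|\mathcal E(m,n)|^2\ll(mN)^\eps .
\]
\end{lemma}

\begin{proof}
There are two kinds of terms. In the first, $\gamma=[a,b,c,d]$ and $C=c\sqrt D$, and we put $k=cD$. In the second, which occurs only if $D>1$, we have $\gamma=\begin{psmallmatrix}a\sqrt D&b\\c&d\sqrt D\end{psmallmatrix}$ and $C=c$, and we put $k=c$. In both cases $C^2=ck$, the entries $a,d$ run modulo $k$ with $ad$ in a fixed invertible class, and the exponential is $e((ma+nd)/qk)$.

Write $c=c_0c_1$ and $k=c_0k_1$, where $(c_0,N)=1$ and $c_1,k_1\mid N^\infty$. Let $a,d$ run modulo $qk$ instead, and divide by $q^2$. For fixed $c$, the operator $\rho(\gamma)$ depends only on $a,d$ modulo $qk_1$. The Chinese remainder theorem therefore splits off a classical Kloosterman sum modulo $c_0$. By Weil's bound,
\[
S_\rho(m,n;C)\ll c_0^{1/2+\eps}(m,c_0)^{1/2}\,k_1\cdot\operatorname*{avg}_\gamma|\langle\rho(\gamma)^{-1}e_m,e_n\rangle|,
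\]
where the average is over a set that does not depend on $n$. By Bessel's inequality this average has bounded $\ell^2$ norm over $n\in I$. Now use $J_1(x)\ll x$ and Minkowski's inequality. The $\ell^2$ norm of $\mathcal E(m,n)$ is
\[
\ll\sum_{c_0}\frac{(m,c_0)^{1/2}}{c_0^{3/2-\eps}}\sum_{c_1\mid N^\infty}\frac1{c_1}\ll(mN)^\eps.\qedhere
\]
\end{proof}

\subsection{The harmonic weights}

Following the idea of \cite{KM}, we shall remove $\omega_\pi$ by approximating $\cL_\pi$ with a short sum. Put $\cL_{\pi,z}=\sum_{n\leq z}\lambda_\pi(n^2)/n$.

\begin{lemma}\label{lem:weights}
For fixed $z\geq1$ and $N\to\infty$, we have $\sum_{\pi\in\cF}\omega_\pi|\cL_\pi-\cL_{\pi,z}|\ll z^{-1/2}+o(1)$.
\end{lemma}

\begin{proof}
We first discard two small sets. A dihedral $\pi\in\cF$ is induced from an imaginary quadratic field whose discriminant divides $q$. The inducing character has a fixed infinity type and is unramified outside $N$. At each prime above $N$, the type $\fs$ leaves at most two choices for its restriction to the units. By the usual bound for class numbers, there are $O(q^{1/2}N^\eps)$ such $\pi$.

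For the other $\pi$, the lift $\operatorname{Ad}\pi$ is cuspidal of conductor $N^{O(1)}$. It determines $\pi$ up to a quadratic twist unramified outside $N$ \cite{Ram}, so up to $O(N^\eps)$ choices. By \cite{TZ} there is an absolute $A$ such that the cuspidal $L$-functions on $\mathrm{GL}_3$ of analytic conductor at most $Y$ have, in total, $O((YT)^{A(1-\sigma)})$ zeros with $\operatorname{Re}s\geq\sigma$ and $|\operatorname{Im}s|\leq T$. Hence there is an absolute $\delta>0$ such that $L(s,\operatorname{Ad}\pi)\neq0$ for $\operatorname{Re}s\geq1-2\delta$ and $|\operatorname{Im}s|\leq N$, apart from $O(q^{1/2}N^\eps)$ further $\pi$.

Since $\cL_\pi\gg N^{-\eps}$ by \cite{HL}, both $\omega_\pi$ and $\omega_\pi\cL_\pi$ are $O(N^\eps/q)$. So the discarded forms contribute $o(1)$.

For the remaining forms, Littlewood's argument (Borel--Carath\'eodory and the three circles theorem) gives $L(s,\operatorname{Ad}\pi)\ll N^\eps$ for $\operatorname{Re}s\geq1-\delta$ and $|\operatorname{Im}s|\leq N/2$. With $X=N^{1/10}$, a contour shift yields
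\[
\cL_\pi=\sum_n\frac{\lambda_\pi(n^2)}ne^{-n/X}+O(N^\eps X^{-\delta}).
\]
By Lemma \ref{lem:petersson}, the difference between this sum and $\cL_{\pi,z}$ has harmonic mean square over $\cF$ at most
\[
\sum_n\frac{(e^{-n/X}-1_{n\leq z})^2}{n^2}+O\Big(\frac{N^\eps X^2}{Dq}\Big)\ll\frac1z+o(1).
\]
The lemma follows by Cauchy--Schwarz.
\end{proof}

Lemma \ref{lem:petersson} gives $\sum\omega_\pi\cL_{\pi,z}\to1$. Therefore
\begin{equation}\label{eq:mass}
\sum_{\pi\in\cF}\omega_\pi\cL_\pi\to1,\qquad\text{that is,}\qquad|\cF|\sim\frac{\dim\rho\cdot\operatorname{vol}(\Gamma\backslash\mathbb H)}{4\pi}.
\end{equation}

\section{An overview of the relative trace approach}

A non-vanishing theorem needs an asymptotic formula for the first moment, but only an upper bound for the second. We may therefore replace the projection onto $S_2(\rho)$ by any larger positive operator, provided that the main term hardly changes.

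\subsection{The pre-trace inequality}

For $0<\eta<1$ put
\[
k(z,z')=\frac{1+\eta}{4\pi}\Big(\frac{2i}{z-\overline{z'}}\Big)^2\Big(\frac{4\operatorname{Im}z\operatorname{Im}z'}{|z-\overline{z'}|^2}\Big)^\eta,\qquad
\mathbf K(z,z')=\sum_{\gamma\in\Gamma}\rho(\gamma)^{-1}\big(k(\cdot,z')|\gamma\big)(z).
\]
At $\eta=0$, the function $k$ is the weight two Bergman kernel. For $\eta>0$ it comes from an integrable function on $\mathrm{PSL}_2(\R)$, and the series converges absolutely and locally uniformly.

\begin{proposition}\label{prop:positive}
The kernel
\[
\mathbf K(z,z')-\sum_{\pi\in\cF}\frac{\bF_\pi(z)\bF_\pi(z')^*}{\|\bF_\pi\|^2}
\]
is positive semi-definite.
\end{proposition}

\begin{proof}
An irreducible unitary representation of $\mathrm{PSL}_2(\R)$ with a weight two vector has Laplace eigenvalue $s(1-s)$, with $s\in\frac12+i\R$ or $\frac12<s\leq1$. The value $s=1$ is the holomorphic discrete series. The kernel $k$ acts on the weight two vector by the scalar
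\begin{align*}
\int_{\mathbb H}k(i,x+iy)\,y^{s-1}dx\,dy
&=\frac{(1+\eta)4^\eta}\pi\int_0^\infty\!\!\int_\R\frac{y^{s-1+\eta}\,dx\,dy}{(1+y+ix)^{2+\eta}(1+y-ix)^\eta}\\
&=\frac{\Gamma(\eta+s)\Gamma(\eta+1-s)}{\Gamma(\eta+1)\Gamma(\eta)}.
\end{align*}
Here we used Cauchy's beta integral
\[
\int_\R\frac{dx}{(u+ix)^{\mu}(u-ix)^{\nu}}=2\pi(2u)^{1-\mu-\nu}\frac{\Gamma(\mu+\nu-1)}{\Gamma(\mu)\Gamma(\nu)}
\]
and then Euler's. The scalar is positive for all the stated $s$, and it equals $1$ at $s=1$. So the operator with kernel $\mathbf K$ is non-negative and is the identity on $S_2(\rho)$. Subtracting the projection onto $S_2(\rho)$ leaves a non-negative operator with a continuous kernel.
\end{proof}

\subsection{Integration over the torus}

Write $y_1=yt$ and $y_2=y/t$. A direct computation gives
\begin{equation}\label{def:K}
K_\ell(y,t):=y_1y_2\big\langle(T_\ell\mathbf K)(iy_1,iy_2)v,v\big\rangle=\ell^{-1/2}\sum_{\gamma\in M_\ell}\overline{\Phi(\gamma)}\,\kappa\big(Z_\gamma(y,t)\big),
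\end{equation}
where
\[
\kappa(Z)=\frac{(1+\eta)4^\eta}{\pi Z^2|Z|^{2\eta}},\qquad
Z_\gamma(y,t)=\frac{\gamma_{11}t+\gamma_{22}/t-i(\gamma_{12}/y-\gamma_{21}y)}{\sqrt\ell}.
\]
Since $d^\times y_1\,d^\times y_2=2\,d^\times y\,d^\times t$ and $\log y_1\log y_2=\log^2y-\log^2t$, we set
\[
I(K)=2\int_0^\infty\!\!\int_0^\infty K(y,t)\,(\log^2y-\log^2t)^j\,d^\times y\,d^\times t .
\]
In Section \ref{sec:second} we show that $I(K_\ell)$ converges absolutely. \bigbreak

\noindent\emph{3.2.1 The spectral side:} Apply the functional
\[
\bF\longmapsto\int_{1/Y}^Y\sum_mx_m\langle T_m\bF(iy),v\rangle(\log y)^j\,dy
\]
in both variables of the kernel in Proposition \ref{prop:positive}. The Hecke operators are self-adjoint and commute with $\mathbf K$, and $(\sum x_mT_m)^2=\sum X_\ell T_\ell$. Letting $Y\to\infty$ and using \eqref{eq:hecke} and \eqref{def:weight}, we obtain
\begin{equation}\label{eq:rtf}
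\frac N{\pi\varphi(N)}\sum_{\pi\in\cF}\omega_\pi\Lambda_\pi^{(j)}(0)^2\Big(\sum_mx_m\lambda_\pi(m)\Big)^2\leq\sum_\ell X_\ell\,I(K_\ell).
\end{equation}

\noindent\emph{3.2.2 The geometric side:} Let $S_\ell$ be the part of \eqref{def:K} coming from $\gamma=[a,b,c,d]\in\cO$ with $bc=0$. Let $R_\ell$ be the part coming from $\gamma\in\cO$ with $abcd\neq0$. We call these the singular and the regular terms.

Every other $\gamma$ is $w$ times one of these. We have $Z_{w\gamma}(y,t)=iZ_\gamma(t,y)$ and $\Phi(w\gamma)=-(-1)^j\Phi(\gamma)$. Hence
\[
K_\ell(y,t)=S_\ell(y,t)+(-1)^jS_\ell(t,y)+R_\ell(y,t)+1_{D>1}(-1)^jR_\ell(t,y).
\]
Exchanging $y$ and $t$ multiplies $I$ by $(-1)^j$, so
\begin{equation}\label{eq:geometric}
I(K_\ell)=2I(S_\ell)+(1+1_{D>1})I(R_\ell).
\end{equation}
The singular terms give the main term. The regular terms are small because $\Phi$ is small.

\section{The second moment}\label{sec:second}

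\subsection{The newform matrix coefficient}

\begin{proposition}\label{prop:decay}
If $\gamma=[a,b,c,d]\in\cO$ has determinant coprime to $N$, then
\[
\Phi(\gamma)\ll N^\eps q^{-1/2}(ab,cd,q)^{1/2}.
\]
\end{proposition}

We work at one prime. Let $p^r\,\|\,q$, and drop the subscript $p$ from $\rho$, $V$ and $v$. For $1\leq h\leq r/2$, the elements of $1+p^{r-h}\cO$ form an abelian normal subgroup $H_h$ of $(\cO/p^r\cO)^\times$.

\begin{lemma}\label{lem:support}
There is a unit $\nu$ modulo $p^h$ such that $v=\sum^*_{\xi\bmod p^h}v_\xi$, where $\|v_\xi\|^2=1/\varphi(p^h)$ and $H_h$ acts on $v_\xi$ by the character
\begin{equation}\label{eq:character}
1+p^{r-h}[y_1,y_2,y_3,y_4]\longmapsto e\Big(\frac{\xi y_2+\nu\overline\xi y_3}{p^h}\Big).
\end{equation}
\end{lemma}

\begin{proof}
A character of $H_h$ sends this element to $e(p^{-h}\sum\xi_ny_n)$ for some $\xi_1,\dots,\xi_4$ modulo $p^h$. The linear form $\sum\xi_ny_n$ is the trace pairing with $\begin{psmallmatrix}\xi_1&\xi_3/\sqrt D\\\xi_2/\sqrt D&\xi_4\end{psmallmatrix}$. Taking determinants, we see that $\xi_2\xi_3-D\xi_1\xi_4$ is invariant under conjugation. As $\rho$ is irreducible, it has one value $\nu$ on all the characters occurring in $V$.

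Those occurring in $v$ have $\xi_1=\xi_4=0$, because $v$ is fixed by the diagonal matrices. They have $p\nmid\xi_2\xi_3$ by Proposition \ref{prop:types}(3). The diagonal matrices fix $v$ and permute the characters \eqref{eq:character} transitively, so the components have equal norms.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:decay}]
Let $p^u=(ab,cd,p^r)$ and $k=r-u$. It is enough to show that the local coefficient $\Phi_p(\gamma)$ is $O(p^{-k/2})$ with an absolute constant. We may assume $k\geq1$.

If $p\mid ad$ then $p\nmid Dbc$, and $[0,-1,1,0]$ is a unit that multiplies $v$ by a sign. We may then replace $\gamma$ by $[0,-1,1,0]\gamma=[-Dc,-d,a,Db]$. So assume $p\nmid ad$, in which case $p^u=(b,c,p^r)$. \bigbreak

\noindent\emph{Case 1: $k\geq2$.} Take $h=\lfloor k/2\rfloor$. Let $v'_\xi$ be the component of $\rho(\gamma)v$ for the character \eqref{eq:character}. Since $\gamma$ permutes the characters of $H_h$,
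\[
\Phi_p(\gamma)=\sideset{}{^*}\sum_{\xi\bmod p^h}\langle v'_\xi,v_\xi\rangle,\qquad\|v_\xi'\|^2\leq1/\varphi(p^h).
\]
Put $E=[1,0,0,0]$ and $E'=\gamma E\gamma^{-1}$. Then
\[
E'-E=\frac{[Dbc,-ab,cd,-Dbc]}{\det\gamma},\qquad EE'-E'E=-\frac{[0,ab,cd,0]}{\det\gamma},
\]
and both lie in $p^u\cO_p$. If $p^h\mid x$, the operators $A_x=\rho(1+xE)$ and $B_x=\rho(1+xE')$ commute with $H_h$. Hence $A_x$ fixes each $v_\xi$ and $B_x$ fixes each $v'_\xi$.

Take $x=p^{k-h}$. Modulo $p^r$ we have $(1+xE)^{-1}(1+xE')=1+x(E'-E)\in H_h$. So $A_x^{-1}B_x$ acts on $v'_\xi$ by a scalar, and this scalar must be $1$ if $\langle v'_\xi,v_\xi\rangle\neq0$. By \eqref{eq:character}, the condition is
\begin{equation}\label{eq:stationary}
p^{-u}ab\,\xi\equiv p^{-u}cd\,\nu\overline\xi\pmod{p^h}.
\end{equation}
At least one side is a unit, so both are, and there are at most two solutions $\xi$. This gives $|\Phi_p(\gamma)|\leq2/\varphi(p^h)$, which suffices for even $k$.

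Let $k=2h+1$ and take $x=p^h$. Then $A_xB_x=\rho(1+x^2(EE'-E'E))B_xA_x$. On the isotypic space of a solution of \eqref{eq:stationary}, the first factor on the right is the scalar
\[
e\big(-2p^{-u}ab\,\xi\,\overline{\det\gamma}/p\big),
\]
a primitive $p$-th root of unity. The vectors $B_x^nv_\xi$ for $0\leq n<p$ thus have distinct eigenvalues under $A_x$, so they are orthogonal. They all have the same inner product with $v'_\xi$. Bessel's inequality gives $|\langle v'_\xi,v_\xi\rangle|\leq p^{-1/2}/\varphi(p^h)$, as required. \bigbreak

\noindent\emph{Case 2: $k=1$, and $r\geq2$ or $p\mid D$.} Up to a diagonal factor, $\gamma=1+p^{r-1}[0,b',c',0]$ with $b',c'$ not both divisible by $p$. If $r\geq2$, Lemma \ref{lem:support} with $h=1$ and Weil's bound give
\[
\Phi_p(\gamma)=\frac1{p-1}\sideset{}{^*}\sum_{\xi\bmod p}e\Big(\frac{b'\xi+c'\nu\overline\xi}p\Big)\ll p^{-1/2}.
\]
If $r=1$ and $p\mid D$, then $(\cO/p\cO)^\times$ is the semidirect product of the diagonal matrices with the abelian group of all $[1,b',c',1]$. The proof of Lemma \ref{lem:support} applies to this abelian group and gives the same formula. \bigbreak

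\noindent\emph{Case 3: $k=r=1$ and $p\nmid D$.} If $p\mid bc$, then $|\Phi_p(\gamma)|=1/(p-1)$ by the local form of \eqref{eq:ramanujan} or its transpose. Assume $p\nmid abcd$. By Proposition \ref{prop:types}(2),
\[
\Phi_p(\gamma)=\frac1{p-1}\sum_{x\in\mathbb F_p^\times}\operatorname{tr}\rho\big(\gamma\,[x,0,0,1]\big).
\]
If $\rho=\chi\otimes\mathrm{St}$, we may add $\chi\circ\det$ to it without changing this sum.

We now use the character table of $G(\mathbb F_p)$. At a non-scalar element whose eigenvalues have ratio $z\neq\pm1$, the trace is $\pm(\theta(z)+\theta(z)^{-1})$ if $z\in\mathcal T$ and $0$ otherwise. The sign depends only on $\mathcal T$. At the other non-scalar elements the trace is bounded.

For $\gamma[x,0,0,1]$ the ratio satisfies $U(z):=z+z^{-1}+2=(ax+d)^2/(x\det\gamma)$. At most three values of $x$ give $z=\pm1$. Counting the roots of this quadratic equation in $x$, we find
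\begin{equation}\label{eq:depthzero}
\Phi_p(\gamma)=\frac{\pm1}{p-1}\sum_{z\in\mathcal T}\theta(z)\Big\{1+\Big(\frac{U(z)(U(z)-U_0)}p\Big)\Big\}+O\Big(\frac1p\Big),\qquad U_0=\frac{4ad}{\det\gamma}.
\end{equation}
The term $1$ contributes nothing, since $\theta\neq1$. As $U_0\neq0,4$, the function $U(U-U_0)$ has simple zeros on the torus, where $\theta$ is unramified. The remaining sum is thus attached to a geometrically non-trivial tame character on $\mathbb P^1$ with at most four ramified points. By Weil's theorem it is $O(\sqrt p)$; compare \cite{Katz}.
\end{proof}

\subsection{The regular terms}

\begin{proposition}\label{prop:regular}
The integral $I(R_\ell)$ converges absolutely, and
\[
I(R_\ell)\ll_{\eta,\eps}N^\eps(Dq)^{-1/2}\ell^{1/2+\eta}.
\]
\end{proposition}

\begin{proof}
Let $\gamma=[a,b,c,d]$ be regular. Put $n=\max(|ad|,D|bc|)$, $t'=t\sqrt{|a/d|}$ and $y'=y\sqrt{|c/b|}$. Since $ad-Dbc=\ell$,
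\[
\ell|Z_\gamma|^2=|ad|(t'^2+t'^{-2})+D|bc|(y'^2+y'^{-2})+2\ell .
\]
It follows that
\[
\kappa(Z_\gamma)\ll\ell^{1+\eta}\,n^{-1-\eta/2}\,(t'+1/t')^{-\eta/2}(y'+1/y')^{-\eta/2}.
\]
Moreover $|\log(t/t')|$ and $|\log(y/y')|$ are at most $\log n$. So the integral defining $I(\kappa\circ Z_\gamma)$ is $O_\eta(\ell^{1+\eta}n^{-1-\eta/4})$, even with absolute values inside.

For each value of $m=bc$ there are $O(n^{\eta/8})$ matrices $\gamma$, and $n=\max(|\ell+Dm|,D|m|)$. Also $(ab,cd,q)\leq(ad,q)(bc,q)$. By Proposition \ref{prop:decay},
\[
I(R_\ell)\ll\frac{N^\eps\ell^{1/2+\eta}}{\sqrt q}\sum_{m(\ell+Dm)\neq0}\frac{(\ell+Dm,q)^{1/2}(m,q)^{1/2}}{n^{1+\eta/8}}.
\]
By Cauchy--Schwarz, the last sum is at most
\[
\Big(\sum_{m'\neq0}\frac{(m',q)}{|m'|^{1+\eta/8}}\Big)^{1/2}\Big(\sum_{m\neq0}\frac{(m,q)}{|Dm|^{1+\eta/8}}\Big)^{1/2}\ll N^\eps D^{-1/2}.\qedhere
\]
\end{proof}

\subsection{The singular terms}

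Put $\widehat\kappa(\xi)=\int_\R\kappa(1-ix)e(-x\xi)\,dx$. This function is continuous and rapidly decreasing. With $B$ the beta function, define
\begin{equation}\label{def:G}
G_\eta(\alpha,\beta)=\pi B(1+\eta+\alpha,1+\eta+\beta)\int_\R\widehat\kappa(\xi)|\xi|^{\alpha+\beta}\,d\xi .
\end{equation}
By Fourier inversion $G_\eta(0,0)=(1+\eta)4^\eta B(1+\eta,1+\eta)$, which tends to $1$ as $\eta\to0$.

\begin{proposition}\label{prop:singular}
For $|\alpha|,|\beta|<1/2$ we have, with absolute convergence,
\[
2\int_0^\infty\!\!\int_0^\infty S_\ell(y,t)\,y^{\alpha+\beta}t^{\alpha-\beta}\,d^\times y\,d^\times t=\frac N{\pi\varphi(N)}\big(\cM_\ell(\alpha,\beta)+\cM_\ell(-\alpha,-\beta)\big).
\]
\end{proposition}

\begin{proof}
Let $S^+(y,t)$ be the contribution of the upper triangular matrices, and $S^0(t)=S^0(1/t)$ that of the diagonal ones. Conjugation by $w$ shows that the lower triangular matrices contribute $S^+(1/y,1/t)$. So, for $y\neq1$,
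\[
S_\ell(y,t)=S^*(y,t)+S^*(1/y,1/t),\qquad S^*(y,t)=S^+(y,t)-1_{y\leq1}S^0(t).
\]
For positive $a,d$ with $ad=\ell$, put $A=(at+d/t)/\sqrt\ell$. By \eqref{eq:ramanujan}, Poisson summation in $b$ and the homogeneity of $\kappa$,
\begin{equation}\label{eq:poisson}
S^+(y,t)=\frac y{\varphi(q)\sqrt D}\sum_{ad=\ell}A^{-1-2\eta}\sum_{\substack{n\in\Z\\(n,N)=1}}\widehat\kappa\Big(\frac{nAy\sqrt\ell}Q\Big).
\end{equation}
Use \eqref{eq:poisson} for $y>1$, and bound the terms $b\neq0$ trivially for $y\leq1$. This gives
\[
S^*(y,t)\ll_{N,\ell,\eta}\min(y,1/y)\min(t,1/t).
\]
So the transform of $S^*$ converges absolutely and is holomorphic in the stated range.

Suppose $\operatorname{Re}(\alpha+\beta)>0$. The $y$-integral of \eqref{eq:poisson} produces $\zeta^{(N)}(1+\alpha+\beta)$ and the integral in \eqref{def:G}. The remaining $t$-integral is
\[
2\int_0^\infty A^{-2-2\eta-\alpha-\beta}\,t^{\alpha-\beta}\,d^\times t=(d/a)^{(\alpha-\beta)/2}B(1+\eta+\alpha,1+\eta+\beta).
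\]
Since $q/\varphi(q)=N/\varphi(N)$, we obtain
\[
2\iint S^*(y,t)\,y^{\alpha+\beta}t^{\alpha-\beta}\,d^\times y\,d^\times t=\frac N{\pi\varphi(N)}\cM_\ell(\alpha,\beta)-\frac2{\alpha+\beta}\int_0^\infty S^0(t)\,t^{\alpha-\beta}\,d^\times t .
\]
By analytic continuation this holds throughout the range. The last term changes sign under $(\alpha,\beta)\mapsto(-\alpha,-\beta)$, so it cancels when we add the transform of $S^*(1/y,1/t)$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:second}}

Applying $\partial_\alpha^j\partial_\beta^j$ at $(0,0)$ to the left side of Proposition \ref{prop:singular} gives $I(S_\ell)$. Insert this and Proposition \ref{prop:regular} into \eqref{eq:geometric} and \eqref{eq:rtf}, and divide by $N/(\pi\varphi(N))$. \qed

\section{Non-vanishing}

\subsection{The first moment}

\begin{proposition}\label{prop:first}
Let $(m,N)=1$, $m\leq Q$ and $|\alpha|\leq1/\log Q$. Put $\mathcal N_m(\alpha)=\Gamma(1+\alpha)(Q/2\pi)^\alpha m^{-1/2-\alpha}$. Then
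\[
\sum_{\pi\in\cF}\omega_\pi\lambda_\pi(m)\Lambda_\pi(\alpha)=\mathcal N_m(\alpha)+(-1)^j\mathcal N_m(-\alpha)+O\Big(N^\eps\sqrt{\frac m{Dq}}\Big).
\]
\end{proposition}

\begin{proof}
Splitting \eqref{eq:hecke} at $y=1$ gives
\[
\Lambda_\pi(\alpha)=\sum_n\frac{\lambda_\pi(n)}{\sqrt n}\big(\mathcal V_\alpha+(-1)^j\mathcal V_{-\alpha}\big)\Big(\frac{2\pi n}Q\Big),\qquad\mathcal V_\alpha(x)=x\int_1^\infty e^{-xy}y^\alpha\,dy .
\]
For $x\geq1/Q$ we have $\mathcal V_\alpha(x)\ll e^{-x/2}$ and $\mathcal V_\alpha(x)=\Gamma(1+\alpha)x^{-\alpha}+O(x)$. Apply Lemma \ref{lem:petersson}. The diagonal gives the main terms, with error $O(\sqrt m/Q)$. For the rest, use Cauchy--Schwarz on intervals of length $q$:
\[
\frac{\sqrt m}{Dq}\sum_{(n,N)=1}|\mathcal E(m,n)|e^{-\pi n/Q}\ll N^\eps\,\frac{\sqrt m}{Dq}\cdot\frac Qq\sqrt q=N^\eps\sqrt{\frac m{Dq}}.\qedhere
\]
\end{proof}

\subsection{The mollified moments}

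The mollifier and its optimisation are essentially those of \cite{KM} and \cite{KMV}. We evaluate the main terms by the Fourier method used for sieve weights in \cite{Poly}, which is uniform in the prime factors of $N$.

It is enough to prove Theorem \ref{thm:main} along sequences with $N\to\infty$, $j$ constant and $\Delta\to\Delta_0$. We fix
\begin{itemize}[itemsep=-0.1em]
\item numbers $\Delta_1>0$ and $0<\eta<1$ with $(1+\eta)\Delta_1<\Delta_0$,
\item a real function $g\in C_c^\infty(\R)$ that vanishes on $[\Delta_1,\infty)$,
\item a number $z\geq2$ and a real polynomial $P_\pi$ in the $\lambda_\pi(p)$ with $p\leq z$ and $p\nmid N$.
\end{itemize}
After passing to a subsequence, the set of these primes is fixed. Put $W=N\prod_{p\leq z}p$ and $\mathcal B=\frac{\varphi(W)}W\log Q$, and define
\[
\Psi_\pi=\prod_{p\leq z,\ p\nmid N}\Big(1-\frac{\lambda_\pi(p)}{\sqrt p}+\frac1p\Big)\sum_{(m,W)=1}\frac{\mu(m)\lambda_\pi(m)}{\sqrt m}\,g\Big(\frac{\log m}{\log Q}\Big).
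\]
Let $\E$ denote the expectation when the $\lambda(p)$ are independent with the Sato--Tate law. Finally, put
\[
\mathcal I=\int_0^\infty(1+x)^jg''(x)\,dx,\qquad\mathcal A_n=\int_0^\infty g^{(n)}(x)^2\,dx .
\]

\begin{proposition}\label{prop:mollified}
With these choices,
\begin{align}
\sum_{\pi\in\cF}\omega_\pi P_\pi^2\Psi_\pi\Lambda_\pi^{(j)}(0)&=\frac{2(\log Q)^j}{\mathcal B}\big(\E[P^2]\,\mathcal I+o(1)\big),\label{eq:moll1}\\
\sum_{\pi\in\cF}\omega_\pi\big(P_\pi\Psi_\pi\Lambda_\pi^{(j)}(0)\big)^2&\leq\frac{4(\log Q)^{2j}}{\mathcal B^2}\Big(C_{\eta,z}\,\E[P^2]\Big(\mathcal I^2+\frac{\mathcal A_2}{2j+1}\Big)+o(1)\Big),\label{eq:moll2}
\end{align}
where $C_{\eta,z}=G_\eta(0,0)\prod_{p>z}(1+(p-1)^{-3})$.
\end{proposition}

\begin{proof}
\emph{Error terms.} Both $P_\pi\Psi_\pi$ and $P_\pi^2\Psi_\pi$ have the form $\sum x_m\lambda_\pi(m)$, with $x_m\ll m^{-1/2}$ and $m\ll Q^{\Delta_1}$. Since $\sqrt{Dq}=Q^{2\Delta}$, the errors from Theorem \ref{thm:second} and Proposition \ref{prop:first} are $O(Q^{2(1+\eta)\Delta_1-2\Delta+\eps})$. This is a power saving. \bigbreak

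\noindent\emph{Set-up.} Write $\alpha=a/\log Q$ and $\beta=b/\log Q$. We compute derivatives by Cauchy's formula on the circles $|a|=1/8$ and $|b|=1/4$. Write
\[
g(x)=\int_\R\widetilde g(\xi)e^{-\tau x}\,d\xi,\qquad\tau=1+i\xi,
\]
with $\widetilde g$ a Schwartz function. This replaces $g(\log m/\log Q)$ by $m^{-s}$, where $s=\tau/\log Q$, and turns the main terms into Euler products. For the second copy of $\Psi_\pi$ we use $\xi',\tau',s'$.

The Euler products are bounded by a fixed power of $\log Q$, so we may assume $|\xi|,|\xi'|\leq\sqrt{\log Q}$. For $u\ll\sqrt{\log Q}$ with bounded real part, the bound $\sum_{p\mid W}p^{-1}\log p\ll\log\log Q$ gives
\begin{equation}\label{eq:zeta}
\zeta^{(W)}\Big(1+\frac u{\log Q}\Big)=(1+o(1))\frac{\mathcal B}u .
\end{equation}

\noindent\emph{Small primes.} Let $L_p(\alpha)=\sum_k\lambda(p^k)p^{-k(1/2+\alpha)}$. The $\lambda(p^k)$ are orthonormal for $\E$, so the Hecke relations give
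\[
\E[\lambda(p^k)L_p(\alpha)]=p^{-k(1/2+\alpha)},\qquad
\E[\lambda(p^k)L_p(\alpha)L_p(\beta)]=\frac{p^{-k/2}\sigma_{\alpha,\beta}(p^k)}{1-p^{-1-\alpha-\beta}}.
\]
These are the local factors of $\mathcal N_m$ and $\cM_\ell$. The product in $\Psi_\pi$ is $\prod L_p(0)^{-1}$. Hence, in both moments, the primes $p\leq z$ contribute a factor $\E[P^2]+o(1)$. \bigbreak

\noindent\emph{First moment.} The primes $p\nmid W$ contribute $1/\zeta^{(W)}(1+\alpha+s)\sim(a+\tau)/\mathcal B$. After integrating in $\xi$, the main term is $2(\log Q)^j\mathcal B^{-1}$ times
\[
\E[P^2]\,\partial_a^j\big(e^a(ag(0)-g'(0))\big)\big|_{a=0}+o(1).
\]
The derivative is $-g'(0)$ for $j=0$ and $g(0)-g'(0)$ for $j=1$. In both cases it equals $\mathcal I$, which proves \eqref{eq:moll1}. \bigbreak

\noindent\emph{Second moment.} A prime $p\nmid W$ contributes
\[
\Big(1-\frac1{p^{1+\alpha+\beta}}\Big)^{-1}\Big(1-\frac{(p^{-\alpha}+p^{-\beta})(p^{-s}+p^{-s'})}p+\frac1{p^{1+s+s'}}+\frac{\sigma_{\alpha,\beta}(p^2)}{p^{2+s+s'}}\Big).
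\]
Together, these primes give
\[
\frac{\zeta^{(W)}(1+\alpha+\beta)\,\zeta^{(W)}(1+s+s')}{\zeta^{(W)}(1+\alpha+s)\,\zeta^{(W)}(1+\beta+s)\,\zeta^{(W)}(1+\alpha+s')\,\zeta^{(W)}(1+\beta+s')}
\]
times a product of factors $1+O(p^{-3/2})$. When all four variables vanish, the factor at $p$ is
\[
\frac{1-3/p+3/p^2}{(1-1/p)^3}=1+(p-1)^{-3}.
\]
Put $C=G_\eta(0,0)\prod_{p\nmid W}(1+(p-1)^{-3})$, so that $C\leq C_{\eta,z}$. Now use \eqref{eq:zeta} and $(\tau+\tau')^{-1}=\int_0^\infty e^{-(\tau+\tau')x}dx$, and integrate in $\xi$ and $\xi'$. We obtain
\[
\sum_\ell X_\ell\cM_\ell(\alpha,\beta)=\frac{C\,\E[P^2]\,\Theta(a,b)+o(1)}{\mathcal B^2},\qquad
\Theta(a,b)=\frac{e^{a+b}}{a+b}\int_0^\infty\big(g''-(a+b)g'+abg\big)^2dx .
\]
Expanding the square and integrating by parts,
\begin{align*}
\tfrac12\big(\Theta(a,b)+\Theta(-a,-b)\big)
&=\frac{\sinh(a+b)}{a+b}\big(\mathcal A_2+(a^2+b^2)\mathcal A_1+a^2b^2\mathcal A_0-2ab\,g(0)g'(0)\big)\\
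&\qquad+\cosh(a+b)\big(g'(0)^2+ab\,g(0)^2\big).
\end{align*}
The constant term is $\mathcal A_2+g'(0)^2$. The coefficient of $ab$ is $\mathcal A_2/3+(g(0)-g'(0))^2$. So Theorem \ref{thm:second} gives \eqref{eq:moll2}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Let $\cF'$ be the set of $\pi\in\cF$ with $\Lambda_\pi^{(j)}(0)\neq0$. These are the forms counted in \eqref{eq:main}. By Deligne's bound and the Weierstrass approximation theorem, we may choose $P$ so that
\[
|P_\pi^2-\max(\cL_{\pi,z},0)|\leq1/z\qquad(\pi\in\cF).
\]
Since $\cL_\pi>0$, Lemma \ref{lem:weights} gives
\begin{equation}\label{eq:approx}
\sum_{\pi\in\cF}\omega_\pi|\cL_\pi-P_\pi^2|\ll z^{-1/2}+o(1).
\end{equation}
Lemma \ref{lem:petersson} gives $\sum\omega_\pi P_\pi^2\to\E[P^2]$. By \eqref{eq:mass}, it follows that $\E[P^2]=1+O(z^{-1/2})$. For large $z$, Cauchy--Schwarz and Proposition \ref{prop:mollified} now yield
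\[
\sum_{\pi\in\cF'}\omega_\pi P_\pi^2\geq\frac{\E[P^2]}{C_{\eta,z}}\cdot\frac{\mathcal I^2}{\mathcal I^2+\mathcal A_2/(2j+1)}-o(1).
\]
By \eqref{def:weight}, the product $\omega_\pi\cL_\pi$ is constant on $\cF$. So by \eqref{eq:mass} and \eqref{eq:approx}, the left side is $|\cF'|/|\cF|+O(z^{-1/2})+o(1)$.

Choose $g$ so that $g''$ approximates $(1+x)^j$ in $L^2(0,\Delta_1)$. Then $\mathcal I$ and $\mathcal A_2$ both approach $((1+\Delta_1)^{2j+1}-1)/(2j+1)$, and the last fraction approaches $1-(1+\Delta_1)^{-2j-1}$. Letting $z\to\infty$, $\eta\to0$ and $\Delta_1\to\Delta_0$ completes the proof. \qed

\subsection{Galois conjugation}\label{sec:galois}

Automorphisms of $\mathbb C$ act on the weight two newforms of level $N$. They preserve the root number and permute the inertial types. They also preserve the property of vanishing to order exactly $j$, by Shimura \cite{Shi} for $j=0$ and by Gross--Zagier \cite{GZ} for $j=1$.

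\begin{proof}[Proof of Theorem \ref{thm:galois}]
Write $n=n_\theta$. The conjugates of the type attached to $\theta$ are those attached to $\theta^k$ with $(k,n)=1$. They all have the same values of $j$, $|\cF|$ and $|\cF'|$. We may therefore average each moment over $k$ before applying Cauchy--Schwarz in Section \ref{sec:proofmain}.

The main terms do not depend on $k$. In $R_\ell$, the coefficient $\Phi(\gamma)$ is replaced by its average over $k$. The identity $\sum_{m\bmod n}|\sum^*_ke(km/n)|=\varphi(n)\prod_{p'\mid n}2$ for Ramanujan sums gives
\[
\sum_{z\in\mathcal T}\Big|\frac1{\varphi(n)}\sideset{}{^*}\sum_{k\bmod n}\theta^k(z)\Big|\ll\frac{p^{1+\eps}}n .
\]
So by \eqref{eq:depthzero}, the averaged coefficient is $O(p^\eps/n)$ when $p\nmid abcd$. When $p\mid abcd$ we use $|\Phi|\leq1$. These matrices have $p\mid m$ or $p\mid m+\ell$ in the proof of Proposition \ref{prop:regular}, which saves a factor $p$.

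Hence the average of $I(R_\ell)$ is $O(p^\eps n^{-1}\ell^{1/2+\eta})$. The errors in the two mollified moments become $O(p^{2(1+\eta)\Delta_1+\eps}/n)$ and $O(p^{\Delta_1-1/2+\eps})$. Both are power savings when $(1+\eta)\Delta_1$ is less than the limit of $\log n/(2\log p)$. The rest of the proof is unchanged.

Finally, for fixed $\delta>0$, only $O(p^{1-\delta/2})$ characters of $\mathcal T$ have order at most $p^{1-\delta}$. This gives the last assertion.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bsd}]
The Galois orbits that meet $\cF$ fill out the families of the types conjugate to $\fs$. Let $A$ be the product over those orbits whose members vanish to order exactly $j$. The dimension of each factor is the size of its orbit, so the bound for $\dim A$ follows from Theorem \ref{thm:main} applied to each conjugate type. The assertions on the rank and the Tate--Shafarevich group are the theorem of Gross--Zagier and Kolyvagin--Logachev for modular abelian varieties whose newforms have analytic rank at most one \cite{GZ}, \cite{KL}.
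\end{proof}

\end{document}
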